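\documentclass[12pt]{iopart}
\usepackage{amssymb,amsthm,amsbsy,amsfonts}
\newtheorem{theorem}{Theorem}

\newcommand{\ui}{\mathrm{i}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\UI}{\mathbf{I}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\vp}{\boldsymbol{\psi}}
\newcommand{\rk}{\mathop{\mathrm{rank}}\nolimits}
\newcommand{\re}{\mathop{\mathrm{Re}}\nolimits}
\newcommand{\trace}{\mathop{\mathrm{Tr}}\nolimits}

\begin{document}

\title[A short derivation of spectral determinants on graphs]{A short derivation of the spectral determinant of Schr\"odinger operators on metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An elementary proof is given of the formula of Harrison, Kirsten and Texier for the zeta-regularized determinant of a Schr\"odinger operator on a metric graph with general self-adjoint matching conditions. It consists of a trace identity, a first order estimate and Euler's integral. Contour integrals, WKB series and heat or resolvent expansions are not needed. The proof applies to all bounded potentials and gives the normalizing constant in closed form.
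\end{abstract}

\maketitle

\section{Introduction}
A useful feature of quantum graphs is that functions of their whole spectrum can often be expressed through finite matrices. This article concerns one such function. Let $H=-\triangle+V(x)$ act on a graph with $B$ bonds of lengths $L_b$, with matching conditions given by $2B\times 2B$ matrices $\A$ and $\B$ as in \cite{KS}, and let $E_0\leqslant E_1\leqslant\dots$ be its eigenvalues. The \emph{spectral determinant} is the formal product $\prod_j(\gamma+E_j)$, which is given a value by setting
\begin{equation}\label{eq:zeta}
  S(\gamma)=\exp\big(-\zeta'(0)\big)\ ,\qquad \zeta(s)=\sum_j(\gamma+E_j)^{-s}\ .
\end{equation}

Desbois \cite{D} found $S(\gamma)$ up to a constant factor. The factor was determined for $\delta$-type conditions by Friedlander \cite{F06}, and by Texier \cite{T}, who also treated $\delta_s'$-type conditions and made a conjecture for the general case. Harrison, Kirsten and Texier \cite{HKT} settled the general case by contour integration. Recently Jorgenson, Karlsson and Smajlovi\'c \cite{JKS} rederived the formula for the Laplacian with standard conditions from discrete approximations. The earlier work closest in method to this article is that of Lesch and Tolksdorf \cite{LT} on elliptic systems on an interval.

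We prove the following statement. For smooth potentials and local matching conditions, (\ref{eq:main}) is Theorem 1 of \cite{HKT}.

\begin{theorem}\label{thm:main}
Suppose that $\A\B^\dagger=\B\A^\dagger$, that $\rk(\A,\B)=2B$, and that the potentials $V_b$ are real, measurable and bounded. Let $\gamma\in\C$ be such that no $\gamma+E_j$ occurring in (\ref{eq:zeta}) vanishes. Then $\zeta$ continues analytically to $s=0$ and
\begin{equation}\label{eq:main}
  S(\gamma)=\left(\prod_{b=1}^B\frac{-2}{f_b'(L_b;\gamma)}\right)
  \frac{\det\big(\A+\B M(\gamma)\big)}{c_N\,\gamma^P}\ .
\end{equation}
Moreover, if $\Pi$ is the orthogonal projection onto $\ker\B^\dagger$, then
\begin{equation}\label{eq:cN}
  c_N=\det(\Pi\A-\B)\ ,\qquad N=2B-\rk\B\ .
\end{equation}
\end{theorem}

The functions $f_b$ and the matrix $M$ are recalled in Section \ref{sec:model}, and removable singularities in (\ref{eq:main}) are filled in. The numbers $N$ and $c_N\neq0$ are defined by $\det(\A+\B M(t^2))\sim c_Nt^{2B-N}$ as $t\to+\infty$. The integer $P$ is the order of the zero of $\det(\A+\B M(\gamma))$ at $\gamma=0$, with $P=0$ if there is no zero. We shall see that $P=0$ when the spectrum is positive. When $P>0$ it is understood that $P$ zero modes are left out of (\ref{eq:zeta}); this is the effect of dividing the secular function by a power of its variable, as is done in \cite{HKT}.

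Section \ref{sec:model} fixes the notation. In Section \ref{sec:secular} we show that the logarithmic derivative of a secular function is $\sum_j(\gamma+E_j)^{-1}$. Section \ref{sec:zeta} finds the leading behavior of that function at infinity and reads off $\zeta'(0)$. Section \ref{sec:det} concludes the proof and compares it with earlier ones. The one estimate we need is proved in the Appendix.

\section{Graph model}\label{sec:model}
Each bond $b$ is an interval $[0,L_b]$ carrying a potential $V_b$ and a real constant vector potential $A_b$. Put $\cL=\sum_bL_b$ and $\cH=\bigoplus_bL^2(0,L_b)$. On the Sobolev space $\cD=\bigoplus_bW^{2,2}(0,L_b)$ define
\begin{equation}
  (\ell\psi)_b=\left(\ui\frac{\ud}{\ud x}+A_b\right)^2\psi_b+V_b\psi_b\ ,\qquad
  \Gamma\psi=\A\vp+\B\hat{\vp}\ .
\end{equation}
Here $\vp\in\C^{2B}$ lists the values $\psi_b(0)$ followed by the values $\psi_b(L_b)$. The vector $\hat{\vp}$ lists the inward covariant derivatives, $(\psi_b'-\ui A_b\psi_b)(0)$ followed by $-(\psi_b'-\ui A_b\psi_b)(L_b)$. The operator $H$ is the restriction of $\ell$ to $\ker\Gamma$.

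Suppose $-\gamma$ is not a Dirichlet eigenvalue of any bond. Then $f_b(x;\gamma)$ is the solution of
\begin{equation}\label{eq:ode}
  -y''+(V_b+\gamma)\,y=0
\end{equation}
with $f_b(0;\gamma)=1$ and $f_b(L_b;\gamma)=0$. The Dirichlet-to-Neumann matrix $M(\gamma)$ is defined by requiring $\hat{\vp}=M(\gamma)\vp$ for all $\psi\in\cD$ with $(\ell+\gamma)\psi=0$.

We may assume that all $A_b$ vanish. Indeed, extracting a factor $\ue^{\ui A_bx}$ from $\psi_b$ removes $A_b$ and replaces $(\A,\B,M)$ by $(\A U,\B U,U^{-1}MU)$, with $U$ a constant diagonal unitary matrix. The hypotheses, the spectrum and the $f_b$ are unchanged, while $\det(\A+\B M)$, $c_N$ and $\det(\Pi\A-\B)$ all gain the factor $\det U$.

Under our hypotheses on $\A$ and $\B$ the Laplacian on $\ker\Gamma$ is self-adjoint \cite{KS}, and hence so is its bounded perturbation $H$. Beyond this we use only textbook facts. Solutions of (\ref{eq:ode}) with fixed initial data, and their $x$-derivatives, are continuous in $(x,\gamma)$ and entire in $\gamma$ \cite[Chapter 1]{PT}. If $X$ and $Z$ are integral operators with square integrable kernels, then $XZ$ is trace class and, by Parseval's identity,
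\begin{equation}\label{eq:HS}
  \trace(XZ)=\int\!\!\!\int X(x,\xi)\,Z(\xi,x)\,\ud x\,\ud\xi\ ;
\end{equation}
see \cite[Section VI.6]{RS}.

\section{Secular equation and the trace of the resolvent}\label{sec:secular}
Let $w_b(x;\gamma)$ and $u_b(x;\gamma)$ solve (\ref{eq:ode}) with $(y(0),y'(0))=(1,0)$ and $(0,1)$ respectively. Their Wronskian is $w_bu_b'-w_b'u_b=1$. Define $Y(\gamma):\C^{2B}\to\cD$ and a $2B\times2B$ matrix $T(\gamma)$ by
\begin{equation}
  \big(Y(\gamma)\mathbf{a}\big)_b=a_bw_b+a_{B+b}u_b\ ,\qquad T(\gamma)=\Gamma\,Y(\gamma)\ .
\end{equation}
The map $Y(\gamma)$ parametrizes the solutions of $(\ell+\gamma)\psi=0$. So the entire function $\det T(\gamma)$ vanishes precisely when $-\gamma$ is an eigenvalue of $H$.

At the two ends of bond $b$ the function $Y\mathbf{a}$ has values $(a_b,\,a_bw_b+a_{B+b}u_b)$ and inward derivatives $(a_{B+b},\,-a_bw_b'-a_{B+b}u_b')$, with all functions evaluated at $x=L_b$. Thus $M$ consists of one $2\times2$ block $M_b$ for each bond, and
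\begin{equation}\label{eq:M}
  M_b=\frac{1}{u_b}\left(\begin{array}{cc}-w_b&1\\1&-u_b'\end{array}\right)\ ,\qquad
  f_b'(L_b;\gamma)=-\frac{1}{u_b}\ .
\end{equation}
Since $T\mathbf{a}=(\A+\B M)\vp$ and the triangular map $\mathbf{a}\mapsto\vp$ has determinant $\prod_bu_b$,
\begin{equation}\label{eq:detT}
  \det T(\gamma)=\det\big(\A+\B M(\gamma)\big)\prod_{b=1}^Bu_b(L_b;\gamma)\ .
\end{equation}

For $h\in\cH$ let $K(\gamma)h\in\cD$ be the solution of $(\ell+\gamma)\psi=h$ with $\psi_b(0)=\psi_b'(0)=0$ on every bond,
\begin{equation}
  (Kh)_b(x)=\int_0^x\big[w_b(x)u_b(\xi)-u_b(x)w_b(\xi)\big]\,h_b(\xi)\,\ud\xi\ .
\end{equation}
We can write $K=XZ$, where $Zh=(Kh)'$ and $X$ integrates from $0$ to $x$ on each bond. Both factors have bounded kernels that vanish for $\xi>x$. By (\ref{eq:HS}), $K$ is trace class and $\trace K=0$.

The same operator gives the derivative $\dot T$ of $T$ with respect to $\gamma$. Uniqueness for the initial value problem shows that $Y(\tilde\gamma)-Y(\gamma)=-(\tilde\gamma-\gamma)K(\gamma)Y(\tilde\gamma)$. As $\Gamma K:\cH\to\C^{2B}$ is bounded, it follows that $\dot T=-\Gamma KY$.

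Now let $\det T(\gamma)\neq0$, which holds for instance when $\gamma$ is not real. Then
\begin{equation}\label{eq:res}
  (H+\gamma)^{-1}=K-YT^{-1}\Gamma K\ ,
\end{equation}
because the right hand side is a right inverse of $\ell+\gamma$ and is annihilated by $\Gamma$. The second term has finite rank, so the resolvent is trace class and $H$ has an orthonormal basis of eigenfunctions. Taking the trace of (\ref{eq:res}) we get
\begin{equation}\label{eq:trace}
\fl \sum_j\frac{1}{\gamma+E_j}=-\trace\big(T^{-1}\Gamma KY\big)=\trace\big(T^{-1}\dot T\big)
  =\frac{\ud}{\ud\gamma}\log\det T(\gamma)\ .
\end{equation}
The series converges absolutely, and so locally uniformly away from its poles, since $|E_j|\to\infty$. Comparing the poles on the two sides shows that the order of each zero of $\det T$ is the multiplicity of the eigenvalue.

\section{Zeta function for general matching conditions}\label{sec:zeta}
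\subsection{Large $t$ behavior of the secular function}\label{sec:asymp}
Fix $\gamma\in\C$ and let $t\to+\infty$. By the Appendix,
\begin{equation}\label{eq:est}
  w_b\,,\ \ t\,u_b\,,\ \ u_b'\ =\ \frac{\ue^{tL_b}}{2}\big(1+O(t^{-1})\big)
  \qquad\mbox{at }(L_b;\gamma+t^2)\ .
\end{equation}
Hence $M(\gamma+t^2)=-t\UI+O(1)$ by (\ref{eq:M}). Since $\Pi\B=0$,
\begin{equation}
  \big(\Pi+t^{-1}(\UI-\Pi)\big)\big(\A+\B M(\gamma+t^2)\big)=\Pi\A-\B+O(t^{-1})\ .
\end{equation}
The first factor has determinant $t^{-r}$, where $r=\rk\B$, so
\begin{equation}\label{eq:lead}
  \det\big(\A+\B M(\gamma+t^2)\big)=t^r\big(\det(\Pi\A-\B)+O(t^{-1})\big)\ .
\end{equation}

The matrix $\Pi\A-\B$ is invertible. For if its adjoint annihilates $\mathbf{a}$, then $\B^\dagger\mathbf{a}=\A^\dagger\Pi\mathbf{a}$ and
\begin{equation}
  \B\B^\dagger\mathbf{a}=\B\A^\dagger\Pi\mathbf{a}=\A\B^\dagger\Pi\mathbf{a}=0\ .
\end{equation}
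This gives in turn $\B^\dagger\mathbf{a}=0$, $\Pi\mathbf{a}=\mathbf{a}$ and $\A^\dagger\mathbf{a}=0$, and the rank condition forces $\mathbf{a}=0$. So (\ref{eq:lead}) proves (\ref{eq:cN}).

Define the entire function $\Phi=2^Bc_N^{-1}\det T$. By (\ref{eq:M}) and (\ref{eq:detT}) the right hand side of (\ref{eq:main}) is $\Phi(\gamma)/\gamma^P$. By (\ref{eq:detT}), (\ref{eq:est}) and (\ref{eq:lead}),
\begin{equation}\label{eq:Phi}
  \Phi(\gamma+t^2)=t^{r-B}\,\ue^{\cL t}\big(1+O(t^{-1})\big)\ .
\end{equation}
In particular $\Phi(t^2)\neq0$ for large $t$. The spectrum is therefore bounded below and can be listed as $E_0\leqslant E_1\leqslant\dots\to\infty$.

\subsection{Continuation to $s=0$}
Choose $n\geqslant0$ so that $\lambda_j=\gamma+E_j$ has positive real part for all $j\geqslant n$. For a positive spectrum and $\gamma\geqslant0$ one can take $n=0$. Set
\begin{equation}
  \zeta_n(s)=\sum_{j\geqslant n}\lambda_j^{-s}\ ,\qquad
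  G(\tau)=\sum_{j\geqslant n}\log\left(1+\frac{\tau}{\lambda_j}\right)\quad(\tau\geqslant0)\ ,
\end{equation}
with principal branches. By Section \ref{sec:secular} the function $\Phi_n(z)=\Phi(z)/\prod_{j<n}(z+E_j)$ is entire, has no zero with $\re z\geqslant\re\gamma$, and has logarithmic derivative $\sum_{j\geqslant n}(z+E_j)^{-1}$. Integration from $\gamma$ to $\gamma+\tau$ gives $\ue^{G(\tau)}=\Phi_n(\gamma+\tau)/\Phi_n(\gamma)$. As $G$ is continuous, (\ref{eq:Phi}) yields
\begin{equation}\label{eq:G}
  G(\tau)=\cL\sqrt{\tau}+\nu\log\tau+\kappa+O(\tau^{-1/2})\qquad(\tau\to\infty)\ ,
\end{equation}
where $\nu=(r-B)/2-n$ and $\kappa$ is a constant with $\ue^{-\kappa}=\Phi_n(\gamma)$.

For $\re\lambda>0$ and $0<\re s<1$, an integration by parts and Euler's integral give
\begin{equation}\label{eq:Euler}
  \int_0^\infty\log\left(1+\frac{\tau}{\lambda}\right)\frac{\ud\tau}{\tau^{s+1}}
  =\frac1s\int_0^\infty\frac{\tau^{-s}\,\ud\tau}{\lambda+\tau}
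  =\frac{\pi\,\lambda^{-s}}{s\sin\pi s}\ .
\end{equation}
We want to sum this over the $\lambda_j$. Writing the logarithm as $\int_0^\tau\ud\sigma/(\lambda+\sigma)$ shows that $|\log(1+\tau/\lambda)|\leqslant\log(1+\tau/\re\lambda)$. So the series $G$ is dominated termwise by the same series with $\re\gamma$ in place of $\gamma$. That series is $O(\tau)$ at zero, and $O(\sqrt\tau)$ at infinity by (\ref{eq:G}). For $1/2<\re s<1$, Fubini's theorem now shows that $\zeta_n(s)$ converges absolutely and
\begin{equation}
  \zeta_n(s)=\frac{s\sin\pi s}{\pi}\int_0^\infty G(\tau)\,\frac{\ud\tau}{\tau^{s+1}}\ .
\end{equation}
Integrating the three explicit terms of (\ref{eq:G}) over $[1,\infty)$,
\begin{equation}
  \zeta_n(s)=\frac{s\sin\pi s}{\pi}\left(\frac{\cL}{s-1/2}+\frac{\nu}{s^2}+\frac{\kappa}{s}+\rho(s)\right)\ .
\end{equation}
Here $\rho$ collects the integral over $[0,1]$ and that of the error term, so it is holomorphic for $-1/2<\re s<1$. This is the required continuation. The prefactor is $s^2+O(s^4)$, whence $\zeta_n(s)=\nu+\kappa s+O(s^2)$ and
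\begin{equation}\label{eq:zetan}
  \exp\big(-\zeta_n'(0)\big)=\Phi_n(\gamma)\ .
\end{equation}

\section{The regularized spectral determinant}\label{sec:det}
Adding one term $\lambda_j^{-s}$ to a zeta function multiplies $\exp(-\zeta'(0))$ by $\lambda_j$, whichever branch is used for that term. Restoring all the terms $j<n$ in (\ref{eq:zetan}) therefore gives $S(\gamma)=\Phi(\gamma)$. This is Theorem \ref{thm:main} when $P=0$.

\paragraph{Zero modes.}
By (\ref{eq:detT}), $\det T$ vanishes at the origin to order at least $P$. Hence $\dim\ker H\geqslant P$, with equality whenever $M(0)$ is defined. In particular $P=0$ for a positive spectrum. If $P>0$ we take $n$ so large that also $E_n>0$, and restore all the terms $j<n$ except for $P$ zero modes. Then (\ref{eq:zetan}) gives $S(\gamma)=\Phi(\gamma)/\gamma^P$, including at $\gamma=0$ if no zero mode remains. This completes the proof of Theorem \ref{thm:main}. \hfill$\square$

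\medskip
Formula (\ref{eq:cN}) shows that $N$ and $c_N$ never depend on the potentials or the bond lengths. We evaluate it in the familiar cases.

\paragraph{Dirichlet conditions.}
Here $\A=\Pi=\UI$ and $\B=0$. So $c_N=1$ and $S(\gamma)=\prod_b2u_b(L_b;\gamma)$.

\paragraph{Conditions of $\delta$-type.}
Group the bond ends by vertex, so that $\A$ and $\B$ are block diagonal. At a vertex $v$ of valency $m_v$ and coupling $\alpha_v$, let the first row express $\sum_i\hat\psi_i-\alpha_v\psi_1=0$ and let row $i\geqslant2$ express $\psi_i-\psi_{i-1}=0$. The block of $\Pi\A-\B$ has first row $(-1,\dots,-1)$ and otherwise agrees with that of $\A$. Adding the other columns to the first shows that its determinant is $-m_v$. Thus $c_N=\prod_v(-m_v)$, in agreement with \cite{F06,T,HKT}.

\paragraph{Conditions of $\delta_s'$-type.}
These arise on exchanging $\A$ and $\B$ in the last example; call the couplings $\mu_v$. If $\mu_v=0$ the block of $\Pi\A-\B$ is the negative of the one above. If $\mu_v\neq0$ the block of $\B$ is invertible, with determinant $-\mu_v$, and that of $\Pi$ vanishes. Since $\sum_vm_v$ is even,
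\begin{equation}
  c_N=\prod_{v:\,\mu_v=0}(-m_v)\prod_{v:\,\mu_v\neq0}(-\mu_v)\ .
\end{equation}

\paragraph{Comparison with earlier proofs.}
The proof in \cite{HKT} first treats Dirichlet conditions. It then applies the argument principle to a meromorphic secular function, deforms an unbounded contour, adds the contribution of infinitely many poles, and obtains the behavior at infinity from a WKB recursion. To justify these steps one must know the orders of the zeros and poles, bound the secular function on large complex arcs, and control the differentiated expansion. None of this is needed above. The multiplicities come out of (\ref{eq:trace}), and the estimate (\ref{eq:est}) is used only along a half-line and is never differentiated.

Several ingredients are borrowed. Identity (\ref{eq:trace}) is known from Desbois \cite{D} and from Lesch and Tolksdorf \cite[Proposition 3.1]{LT}, and (\ref{eq:res}) is the operator form of the Green function used in \cite{LT}. Both derivations integrate the Green function along the diagonal. That calculation is replaced here by $\trace K=0$, an elementary case of the classical fact that trace class Volterra operators have trace zero. The principle that $\zeta'(0)$ is the constant term of $G$ at infinity goes back to Voros \cite{V} and Friedlander \cite{F89}; see also \cite[Lemma 2.2]{LT} and \cite{HL}.

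The results of \cite{LT} offer another route to (\ref{eq:main}), after the bonds are rescaled to a common length and Agmon's condition is checked. They rest on Seeley's resolvent expansion for elliptic boundary problems. They show that the normalizing constant is independent of the potential, but for general boundary conditions they leave it as a regularized limit. The derivations in \cite{T,JKS}, which cover special matching conditions, pass through the heat trace. In the present proof the matrix computation of Section \ref{sec:asymp} replaces these expansions. It gives the constant and the lower bound on the spectrum, and it is all the asymptotic information needed to continue $\zeta$.

\appendix
\section*{Appendix. Large $t$ estimate for $w_b$ and $u_b$}
\setcounter{section}{1}
We prove (\ref{eq:est}) by the usual integral equation; compare \cite[Chapter 1]{PT}. Let $y$ be $w_b$ or $t\,u_b$ at the parameter $\gamma+t^2$, and let $y_0$ be $\cosh tx$ or $\sinh tx$ respectively. With $W=V_b+\gamma$, variation of constants gives
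\begin{equation}\label{eq:Duhamel}
  y(x)=y_0(x)+\frac1t\int_0^x\sinh\big(t(x-\xi)\big)\,W(\xi)\,y(\xi)\,\ud\xi\ .
\end{equation}
The maximum $m$ of $\ue^{-tx}|y(x)|$ on $[0,L_b]$ therefore satisfies $m\leqslant1+m\|W\|_{L^1}/t$, so $m\leqslant2$ for large $t$. Inserting this bound in (\ref{eq:Duhamel}) and in its $x$-derivative,
\begin{equation}
  y(L_b)=y_0(L_b)+O(\ue^{tL_b}/t)\ ,\qquad y'(L_b)=y_0'(L_b)+O(\ue^{tL_b})\ .
\end{equation}
The first relation gives (\ref{eq:est}) for $w_b$ and $t\,u_b$. The second, with $y=t\,u_b$, gives it for $u_b'$.

\end{document}
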